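\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[totalwidth=14.1cm,totalheight=22.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Transition of convex cores with prescribed lengths]{Transition of convex cores with prescribed lengths from hyperbolic to Anti-de Sitter geometry}
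\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take two families of measured laminations which together fill a closed surface, and assign a positive length to each lamination. We prove that these data are always realized by a convex core bent along the two families, in exactly one of three geometries. The core is hyperbolic if no hyperbolic surface makes every lamination at most as long as prescribed, Half-pipe if exactly one does, and Anti-de Sitter otherwise. The geometric transition therefore takes place along the boundary of a convex set of lengths. We also prove that the Anti-de Sitter analogue of the Choi--Series rigidity theorem is false: in genus $g$, there are $2^g-1$ convex cores bent along the same curves with the same lengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of hyperbolic structures which collapses onto a plane can sometimes be continued as a family of Anti-de Sitter (AdS) structures. Danciger \cite{Dan13} discovered this phenomenon and the intermediate geometry, called \emph{Half-pipe} geometry. Diaf \cite{Dia23} showed that convex cores provide many examples. For weighted multicurves $\lambda,\mu$ which fill a surface, the hyperbolic and AdS convex cores with bending $(t\lambda,t\mu)$ have a common Half-pipe limit as $t\to0$, after rescaling, and so do their doubles. This result is local: it describes structures close to a Fuchsian one. Our first aim is a global statement which involves the three geometries at once.

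Our second aim concerns the analogy between quasi-Fuchsian manifolds and globally hyperbolic AdS manifolds, which goes back to Mess \cite{Mes07}. For bending laminations the analogy is now known to be exact. They can be prescribed, and they determine the manifold, both in the hyperbolic case \cite{BO04,DS24} and in the AdS case \cite{BS12,PSS26}. Bending angles therefore do not select a geometry, since small angles occur in all three. In hyperbolic geometry one can use the \emph{lengths} of the bending curves as coordinates instead, by a theorem of Choi and Series \cite{CS06}. We show that lengths do select the geometry, and that for lengths the analogy breaks down.

\subsection{Convex cores with prescribed lengths}
Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, with Teichm\"uller space $\T$. Consider measured laminations $\nu_1,\dots,\nu_n$, divided into an upper and a lower family, which form a \emph{filling system} (Definition \ref{system}). The basic example is the set of components of two multicurves which fill $\Sigma$. For $l\in\R^n_{>0}$ put
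$$K_l=\{h\in\T \mid \ell_{\nu_j}(h)\leq l_j \text{ for all } j\}.$$
Our main theorem is the following.

\begin{theorem}\label{main}
For every filling system and every $l\in\R^n_{>0}$, there is a convex core which realizes $l$, and its geometry is determined by $l$. More precisely, $K_l$ is empty, is a single point, or has non-empty interior, and:
\begin{itemize}
\item $l$ is realized by a hyperbolic convex core if and only if $K_l$ is empty;
\item $l$ is realized by a Half-pipe convex core if and only if $K_l$ is a point;
\item $l$ is realized by an AdS convex core if and only if $K_l$ has non-empty interior.
\end{itemize}
These cases correspond to the complement, the boundary and the interior of the convex set $\D=\{l\in\R^n_{>0}\mid K_l\neq\emptyset\}$. If all the $\nu_j$ are curves, the hyperbolic convex core is unique.
\end{theorem}

Here is the meaning of the terms. Convex cores are marked by $\Sigma$ and have non-empty interior. A convex core is \emph{carried} by the system if its upper and lower bending laminations are combinations $\sum t_j\nu_j$ of the upper and of the lower family, with \emph{weights} $t_j\geq0$. It then has a \emph{length vector} $L$, where $L_j$ is the length of $\nu_j$ on the corresponding boundary component. It \emph{realizes} $l$ if
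\begin{equation}\label{realize}
L_j\leq l_j \ \text{ for all } j,\qquad L_j=l_j \ \text{ whenever } t_j>0.
\end{equation}
Thus every lamination along which the core is bent has exactly the prescribed length. Call the system \emph{minimal} if no proper subfamily fills. Since bending laminations always fill, \eqref{realize} simply says $L=l$ for a minimal system.

\begin{cor}\label{minimal}
For a minimal system, the length vectors of hyperbolic, Half-pipe and AdS convex cores form the sets $\R^n_{>0}\setminus\D$, $\partial\D$ and $\inte\D$ respectively. For a minimal system of curves, the Choi--Series length map is a homeomorphism onto $\R^n_{>0}\setminus\D$.
\end{cor}

When $n=2$, the curve $\partial\D$ is the image of Kerckhoff's line of minima \cite{Ker92}. For the once-punctured torus, Keen and Series \cite{KS04} proved that lengths identify a pleating plane with the region below this curve. Corollary \ref{minimal} shows that this region is filled by hyperbolic convex cores for closed surfaces of every genus, and that the rest of the quadrant is filled by the other two geometries. For curves, doubling the core as in \cite[Section 7]{Dia23} gives a cone structure on $\Sigma\times\mathbb{S}^1$ whose singular geodesics have the prescribed lengths. Theorem \ref{main} also has a local precedent: a single truncated hyperideal tetrahedron with given edge lengths is hyperbolic, flat or AdS, see \cite{LMSWY}.

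The uniqueness statement in Theorem \ref{main} is a direct consequence of \cite{CS06}. Our second result is that it has no AdS counterpart. Let $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ be a \emph{chain} of simple closed curves: consecutive curves meet once and the others are disjoint.

\begin{theorem}\label{many}
For every sufficiently large $R$, there are at least $2^g-1$ distinct AdS convex cores whose upper bending locus is $\alpha_1\cup\dots\cup\alpha_g$, whose lower bending locus is $\beta_1\cup\dots\cup\beta_g$, and in which $\alpha_k$ has length $kR$ and $\beta_k$ has length $(g+1-k)R$ for every $k$.
\end{theorem}

We do not treat punctured surfaces. We do not prove hyperbolic uniqueness for irrational laminations, and we leave open whether AdS uniqueness holds when $n=2$.

\subsection{The strategy of the proof}
There are three steps. The first is to see that each geometry is confined to its own region. Half-pipe cores correspond to critical points of length functions, hence to support hyperplanes of $\D$. The left and right metrics of an AdS core are two distinct points of $K_l$. For hyperbolic cores we use the following inequality.

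\begin{theorem}[Lengths and volume]\label{volume}
Consider a hyperbolic convex core with volume $V$, boundary metrics $m_\pm$ and bending laminations $(\lambda,\mu)$. Then for every $h\in\T$,
$$\ell_\lambda(m_+)+\ell_\mu(m_-)<2V\leq \ell_\lambda(h)+\ell_\mu(h).$$
\end{theorem}

The weak form of the first inequality was already proved by Mazzoli \cite{Maz23}.

The second step is existence. We view \eqref{realize} as a complementarity problem for the weights, and solve it on compact sets of weights by Brouwer's theorem, in the manner of Nash \cite{Nas51}. The main work is to let these compact sets grow. We show that when lengths are bounded, the only possible degeneration is a collapse to a Fuchsian structure, and that this forces $l\in\partial\D$. The same compactness gives the following.

\begin{theorem}[Transition of lengths]\label{transition}
Let $l^k\to l\in\partial\D$ and write $K_l=\{h\}$. For each $k$ choose a hyperbolic or AdS convex core which realizes $l^k$, with weights $t^k$. Then $t^k\to0$ and the holonomies converge to $h$. Every accumulation point of $t^k/\sum_jt^k_j$ is the weight vector of a Half-pipe convex core with linear part $h$ which realizes $l$.
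\end{theorem}

The third step is the proof of Theorem \ref{many}. It rests on an estimate which shows that, for large bending, AdS lengths are almost linear in the weights.

\begin{theorem}[Lengths and intersection numbers]\label{estimate}
Let $\alpha$ be a curve of weight $t>0$ and length $L$ in the upper bending lamination of an AdS convex core bent along multicurves. Let $\mu$ be the lower bending lamination. Then
$$\big(1-\sech(t/2)\big)\,L\leq i(\alpha,\mu)\leq L.$$
The same holds with the two boundary components exchanged.
\end{theorem}

At large scale, \eqref{realize} thus becomes the equilibrium problem of a two-player game whose payoffs are intersection numbers. For a chain, this game has exponentially many equilibria, and each of them gives an AdS convex core.

\subsection{Organization of the paper}
Section \ref{sec:cores} collects the known results that we use. Sections \ref{sec:hp}, \ref{sec:hyp} and \ref{sec:ads} treat Half-pipe, hyperbolic and AdS convex cores in turn. Theorems \ref{estimate} and \ref{many} are proved in Section \ref{sec:many}. Section \ref{sec:end} contains the proofs of Theorem \ref{transition} and of the main theorem.

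\section{Convex core structures}\label{sec:cores}

\subsection{Preliminaries}
Let $\ML$ be the space of measured laminations on $\Sigma$. Two laminations $\lambda,\mu$ \emph{fill} if $i(\nu,\lambda)+i(\nu,\mu)>0$ for every non-zero $\nu\in\ML$. Write $E_\nu:\T\to\T$ for the left earthquake along $\nu$, and $X_\nu$ for the vector field whose flow is $E_{s\nu}$. We use the following classical facts.

\begin{enumerate}
\item[(T1)] The length $\ell_\nu(h)$ and the vector $X_\nu(h)$ are analytic in $h$ and continuous in $(\nu,h)$ \cite{Ker85}. Up to a universal constant, $X_\nu$ is the Weil--Petersson Hamiltonian field of $\ell_\nu$ \cite{Wol83,SB01}. It has no zero if $\nu\neq0$.
\item[(T2)] The map $(h,\nu)\mapsto(h,E_\nu h)$ is a homeomorphism $\T\times\ML\to\T\times\T$ \cite{Ker83}.
\item[(T3)] Any two points of $\T$ are joined by a Weil--Petersson geodesic, and the Weil--Petersson Hessian of $\ell_\nu$ is positive definite if $\nu\neq0$ \cite{Wol87,Wol08}.
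\item[(T4)] If $\lambda,\mu$ fill, then $\ell_\lambda+\ell_\mu$ is proper. Its unique minimum is the \emph{Kerckhoff point} \cite{Ker92}.
\item[(T5)] For $\gamma,\nu\in\ML$ (see \cite{Ker83} and \cite[Section 7]{BS09}),
$$|\ell_\gamma(E_\nu h)-\ell_\gamma(h)|\leq i(\gamma,\nu)\leq \ell_\gamma(E_\nu h)+\ell_\gamma(h).$$
\end{enumerate}

\begin{defi}\label{system}
A \emph{filling system} consists of $\nu_1,\dots,\nu_n\in\ML$ and a partition $\{1,\dots,n\}=I_+\sqcup I_-$ such that:
\begin{itemize}
\item each $\nu_j$ is a simple closed curve of weight one, or has no closed leaf;
\item within each of the families $I_+$ and $I_-$, the $\nu_j$ have pairwise zero intersection and are linearly independent as transverse measures;
\item the laminations $\sum_{I_+}\nu_j$ and $\sum_{I_-}\nu_j$ fill.
\end{itemize}
\end{defi}

We fix such a system. Inequalities between vectors are meant coordinatewise. For $t\geq0$ and $h\in\T$ put
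$$\lambda_t=\sum_{j\in I_+}t_j\nu_j,\qquad \mu_t=\sum_{j\in I_-}t_j\nu_j,\qquad \ell(h)=(\ell_{\nu_j}(h))_j,\qquad A_{jk}=i(\nu_j,\nu_k).$$
The pair $(\lambda_t,\mu_t)$ fills if all the $t_j$ are positive. No column of $A$ vanishes, because the system fills. By (T4), every $K_l$ is compact. Note that \eqref{realize} is equivalent to the two conditions $L\leq l$ and $t\cdot L=t\cdot l$.

We use Brouwer's theorem in the following standard form.

\begin{lemma}\label{brouwer}
Let $B\subset\R^N$ be non-empty, compact and convex, and let $F:B\to\R^N$ be continuous. There is $x\in B$ such that $F(x)\cdot(x'-x)\leq0$ for all $x'\in B$. In particular, if the $j$-th coordinate ranges over an interval factor $[a,b]$ of $B$, then $F_j(x)\leq0$ when $x_j<b$, and $F_j(x)\geq0$ when $x_j>a$.
\end{lemma}
\begin{proof}
Take a fixed point of $x\mapsto P(x+F(x))$, where $P$ is the nearest point projection onto $B$.
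\end{proof}

\subsection{Hyperbolic convex core structures}
Let $\QF$ be quasi-Fuchsian space, an open subset of the character variety of $\pi_1\Sigma$ in $\mathrm{PSL}(2,\mathbb{C})$. The boundary of the convex core of $\rho\in\QF$ has induced metrics $m_\pm\in\T$ and bending laminations $(\lambda,\mu)$. For Fuchsian $\rho$ we set $m_\pm=\rho$ and $\lambda=\mu=0$. These data and the volume $V$ of the core are continuous on $\QF$ \cite{KS95,Bon98}. The representation $\rho$ is obtained by bending $m_+$ along $\lambda$, or $m_-$ along $\mu$ in the opposite direction, and bending is continuous in the metric and the lamination \cite{EM87}. We also need the following results.

\begin{enumerate}
\item[(H1)] Let $\B\subset\ML\times\ML$ be the set of filling pairs with no closed leaf of weight at least $\pi$. Then $\rho\mapsto(\lambda,\mu)$ is a homeomorphism from the non-Fuchsian part of $\QF$ onto the open set $\B$ \cite{BO04,DS24}.
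\item[(H2)] There is a constant $C_\Sigma$ with $\ell_\lambda(m_+)+\ell_\mu(m_-)\leq C_\Sigma$ on $\QF$ \cite{Bri98}.
\item[(H3)] Let $\lambda_0,\mu_0$ be a fixed filling pair. If $\ell_{\lambda_0}(m_+)+\ell_{\mu_0}(m_-)$ is bounded along a sequence in $\QF$, then a subsequence converges, up to conjugation, to a discrete and faithful representation. This is Thurston's double limit theorem \cite{Thu86}.
\item[(H4)] For a filling system of curves and weights $t\in(0,\pi)^n$, the length vector $L$ and the volume are smooth functions of $t$. Moreover $dV=\frac12\sum L_j\,dt_j$, and the matrix $(\partial L_j/\partial t_k)$ is symmetric and negative definite \cite[Section 7]{CS06}.
\item[(H5)] If $\lambda,\mu$ fill, the representation with bending $(r\lambda,r\mu)$ converges to their Kerckhoff point as $r\to0$ \cite{Ser05}.
\item[(H6)] The dual volume $V^*=V-\frac12\big(\ell_\lambda(m_+)+\ell_\mu(m_-)\big)$ has derivative $-\frac12\big(d\ell_\lambda(\dot m_+)+d\ell_\mu(\dot m_-)\big)$ along smooth paths \cite{Maz21}. The map $\rho\mapsto(m_+,m_-)$ is a $\mathcal{C}^1$ diffeomorphism off the Fuchsian locus \cite[Theorem 1.2]{DS26}.
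\end{enumerate}

\subsection{Anti-de Sitter convex core structures}
By \cite{Mes07} (see also \cite{BB09,BS12}), AdS convex cores are parametrized by the pairs $(h_l,h_r)$ of distinct points of $\T$, called the left and right metrics. With a suitable choice of orientations,
\begin{equation}\label{mess}
h_l=E_\lambda(m_+),\quad h_r=E_\lambda^{-1}(m_+),\quad h_l=E_\mu^{-1}(m_-),\quad h_r=E_\mu(m_-),
\end{equation}
and the bending laminations $\lambda,\mu$ fill. By (T2), the cores with bending data $(\lambda,\mu)\neq(0,0)$ correspond to the solutions $h=h_r$ of
\begin{equation}\label{fixed}
E_{2\mu}E_{2\lambda}(h)=h.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4]{BS12}, \cite[Theorem 1.1.7]{PSS26}}]\label{pss}
If $\lambda,\mu$ fill, then \eqref{fixed} has exactly one solution.
\end{theorem}

The solution depends continuously on $(\lambda,\mu)$. Indeed $(h_l,h_r)\mapsto(\lambda,\mu)$ is continuous by (T2) and injective by Theorem \ref{pss}, so invariance of domain applies.

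For a core carried by the system with weights $t$, (T5) and \eqref{mess} give
\begin{equation}\label{adslength}
L=\ell(h_l)=\ell(h_r),\qquad At\leq L.
\end{equation}
To see the inequality, let $j\in I_+$. Then $2(At)_j=i(\nu_j,2\mu_t)\leq\ell_{\nu_j}(h_l)+\ell_{\nu_j}(h_r)$. The case $j\in I_-$ is symmetric.

\subsection{Half-pipe convex core structures}
A Half-pipe convex core is given by its linear part $h\in\T$ and a non-zero class in $H^1(\pi_1\Sigma,\R^{1,2})\cong T_h\T$. Both boundary metrics equal $h$. Positive bending along $\lambda$ gives the class $X_\lambda(h)$, and negative bending along $\mu$ gives $-X_\mu(h)$; see \cite{Bon05,BF20} and \cite[Section 4]{Dia23}. By (T1), the Half-pipe cores with bending data $(\lambda,\mu)\neq(0,0)$ therefore correspond to the critical points $h$ of $\ell_\lambda+\ell_\mu$.

By (T3), such a point is the unique minimum of $\ell_\lambda+\ell_\mu$. It follows that $\lambda,\mu$ fill. Otherwise some $\nu\neq0$ would have zero intersection with both, and by (T5) the point $E_\nu h\neq h$ would be another minimum.

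\section{Lengths of Half-pipe convex cores}\label{sec:hp}

Closures and boundaries are taken in $\R^n_{>0}$. The set $\D$ is closed by (T4) and convex by (T3). If $l\in\D$ and $l'\geq l$, then $l'\in\D$. Hence $l\in\inte\D$ if and only if some $h\in\T$ satisfies $\ell_{\nu_j}(h)<l_j$ for all $j$. In that case $K_l$ has non-empty interior.

\begin{prop}\label{hp}
A vector $l$ is realized by a Half-pipe convex core if and only if $l\in\partial\D$. In that case $K_l$ is a single point, which is the linear part of the core.
\end{prop}
\begin{proof}
Let $l\in\partial\D$. There is $t\neq0$ with $t\cdot l'\geq t\cdot l$ for all $l'\in\D$. Since $\D$ is stable under increasing coordinates, $t\geq0$. We have $\ell(h')\in\D$ for every $h'\in\T$, so for $h\in K_l$,
$$t\cdot\ell(h)\leq t\cdot l\leq t\cdot\ell(h')\qquad\text{for all }h'\in\T.$$
Thus $t\cdot\ell(h)=t\cdot l$, and $h$ minimizes $t\cdot\ell=\ell_{\lambda_t}+\ell_{\mu_t}$. The minimum is unique, so $K_l=\{h\}$. The Half-pipe core with linear part $h$ and weights $t$ realizes $l$.

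Conversely, suppose that a Half-pipe core with linear part $h$ and weights $t$ realizes $l$. Then $h\in K_l$ and $t\cdot l=\min t\cdot\ell$. No point of $\T$ can have all its lengths strictly less than those of $l$, so $l\in\partial\D$.
\end{proof}

\section{Lengths of hyperbolic convex cores}\label{sec:hyp}

\subsection{Proof of Theorem \ref{volume} (Lengths and volume)}
Suppose first that $\lambda,\mu$ are weighted multicurves. Apply (H4) to the system formed by their components, with weights $t$. The function $f(r)=t\cdot L(rt)$ is decreasing on $(0,1]$. By (H5), it tends to $\min(\ell_\lambda+\ell_\mu)$ as $r\to0$, while the volume tends to $0$. Hence $2V=\int_0^1f(r)\,dr$, and
\begin{equation}\label{weak}
\ell_\lambda(m_+)+\ell_\mu(m_-)\leq 2V\leq\ell_\lambda(h)+\ell_\mu(h).
\end{equation}
Pairs of weighted multicurves are dense in $\B$. By (H1) and continuity, \eqref{weak} holds on all of $\QF$.

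In particular $V^*\geq0$. If $V^*$ vanished at a non-Fuchsian point, this point would be a minimum of $V^*$. By (H6) we would have $d\ell_\lambda=0$ at $m_+$, contradicting (T1). So the first inequality is strict. \qed

\subsection{Compactness}
Write $\ell_\gamma(\rho)$ for the translation length of $\rho(\gamma)$. The next lemma is a standard property of slightly bent curves; compare \cite{Lec06,Ser05}. It also holds for the lower boundary component.

\begin{lemma}\label{slight}
Given $c,\eta>0$, there is $\epsilon>0$ with the following property. Let $\rho\in\QF$ and let $\gamma$ be a closed curve with $\ell_\gamma(m_+)\geq c$ and $i(\gamma,\lambda)\leq\epsilon$. Then $\ell_\gamma(m_+)\leq(1+\eta)\ell_\gamma(\rho)$. Moreover the lift $\sigma$ of the $m_+$-geodesic $\gamma$ to the boundary of the convex hull is within Hausdorff distance $\eta$ of the axis of $\rho(\gamma)$.
\end{lemma}
\begin{proof}
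Parametrize $\sigma$ by arc length. The total curvature in $\mathbb{H}^3$ of an arc of $\sigma$ is at most its bending measure. For an arc of length $2$ this is at most $(1+2/c)\epsilon$. Consider the broken geodesic through the points $\sigma(k)$, $k\in\mathbb{Z}$. As $\epsilon\to0$, its distance from $\sigma$ tends to $0$, its edge lengths tend to $1$ and its exterior angles tend to $0$, uniformly. Such a broken geodesic in $\mathbb{H}^3$ is $(1+o(1))$-bi-Lipschitz and lies within $o(1)$ of the geodesic joining its endpoints. That geodesic is the axis of $\rho(\gamma)$.
\end{proof}

We also need the following observation. If the limit set of a discrete and faithful representation of $\pi_1\Sigma$ lies in a round circle, then the representation is Fuchsian and its limit set is the whole circle. Indeed, the group acts freely and properly on the plane spanned by the circle. The quotient is a surface with fundamental group $\pi_1\Sigma$, so it is closed and orientable.

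\begin{prop}\label{compact}
Let $\rho_k$ be the holonomies of hyperbolic convex cores carried by the system, with weights $t^k$ and bounded length vectors $L^k$. Assume that there is $c>0$ such that $L^k_j\geq c$ whenever $t^k_j\geq1$. Then, along a subsequence, $t^k$ converges to some $t$ and $\rho_k$ converges in $\QF$. The limit is Fuchsian if $t=0$. Otherwise its convex core has weights $t$.
\end{prop}
\begin{proof}
By (H2) we have $t^k_jL^k_j\leq C_\Sigma$, so the weights are bounded. Passing to a subsequence, $t^k\to t$. By (H3) we may also assume that $\rho_k$ converges to a discrete and faithful representation $\rho$. If $\rho(\gamma)$ is loxodromic, its fixed points are limits of those of $\rho_k(\gamma)$. Such fixed points are dense in the limit set of $\rho$.

\emph{Step 1: no closed leaf has limit weight $\pi$.}
Suppose that $\nu_j=\alpha$ is a curve and $t_j=\pi$. Then $\ell_\alpha(\rho_k)=L^k_j\geq c$, so the axes of $\rho_k(\alpha)$ converge to the axis of the loxodromic element $\rho(\alpha)$. The convex hull of the limit set of $\rho_k$ lies in a wedge of angle $\pi-t^k_j$ along this axis. Along a subsequence the wedges converge to a half-plane. Hence the limit set of $\rho$ lies in a proper arc of a circle, contradicting the observation above.

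If $(\lambda_t,\mu_t)$ fills, it now belongs to $\B$, and (H1) finishes the proof. Assume from now on that it does not fill. It is enough to show that $\rho$ is Fuchsian. Indeed, $\rho_k$ then converges in $\QF$, and $t=0$ by continuity of the bending laminations.

\emph{Step 2: the case where $\lambda_t=0$ or $\mu_t=0$.}
Say $\lambda_t=0$. For every closed curve $\gamma$, Lemma \ref{slight} gives $\ell_\gamma(m^k_+)\leq\max(1,2\ell_\gamma(\rho_k))$ for large $k$. So all lengths are bounded along $m^k_+$, and a subsequence converges in $\T$. Since $\rho_k$ is obtained by bending $m^k_+$ along $\lambda_{t^k}\to0$, the limit $\rho$ is Fuchsian.

\emph{Step 3: the case where $\lambda_t$ and $\mu_t$ are both non-zero.}
Choose a minimal lamination $\nu\neq0$ with $i(\nu,\lambda_t)=i(\nu,\mu_t)=0$. We claim that there is an essential simple closed curve $\gamma$ with the same property. This is clear if $\nu$ is a curve. Otherwise let $Y$ be the subsurface filled by $\nu$. If $Y=\Sigma$, then $\lambda_t$, $\mu_t$ and $\nu$ have the same support. Then $\nu$ has zero intersection with every $\nu_j$, which is impossible since the system fills. So $Y\neq\Sigma$, and we take for $\gamma$ a component of $\partial Y$.

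The curve $\gamma$ crosses some $\nu_j$, say with $j\in I_+$. Since $L^k_j$ is bounded, the collar lemma bounds $\ell_\gamma(m^k_+)$ away from zero. By Lemma \ref{slight}, the same is true of $\ell_\gamma(\rho_k)$, and hence of $\ell_\gamma(m^k_-)\geq\ell_\gamma(\rho_k)$. Now Lemma \ref{slight} applies on both sides. We obtain points $x^+_k$ and $x^-_k$, on the two boundary components of the convex hull, which converge to the same point $x$ of the axis of $\rho(\gamma)$.

Let $H^\pm_k$ be an open half-space, disjoint from the convex hull, bounded by a support plane at $x^\pm_k$. The ideal discs of $H^+_k$ and $H^-_k$ lie in different components of the domain of discontinuity, so these half-spaces are disjoint. Along a subsequence they converge to two disjoint open half-spaces whose boundaries both contain $x$. These are the two sides of a single plane. The limit set of $\rho$ avoids both ideal discs, so it lies in a circle and $\rho$ is Fuchsian.
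\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}\label{hyp}
A vector $l$ is realized by a hyperbolic convex core if and only if $l\notin\D$. If all the $\nu_j$ are curves, this core is unique.
\end{prop}
\begin{proof}
Suppose that a hyperbolic core with weights $t$ realizes $l$. By Theorem \ref{volume}, $t\cdot l=t\cdot L<t\cdot\ell(h)$ for every $h\in\T$. So $K_l$ is empty.

Conversely, let $l\notin\D$ and $0<\epsilon<1$. Put $b_j=\pi-\epsilon$ if $\nu_j$ is a curve and $b_j=1/\epsilon$ otherwise. By (H1), every $t$ in the box $\prod_j[\epsilon,b_j]$ is the weight vector of a unique core, whose length vector $L(t)$ is continuous in $t$. Lemma \ref{brouwer}, applied to $L(t)-l$, gives weights $t^\epsilon$ and lengths $L^\epsilon$ such that
$$L^\epsilon_j\leq l_j\ \text{ if }t^\epsilon_j<b_j,\qquad L^\epsilon_j\geq l_j\ \text{ if }t^\epsilon_j>\epsilon.$$
If $t^\epsilon_j=b_j$, then $L^\epsilon_j\leq C_\Sigma$ by (H2). So Proposition \ref{compact} applies as $\epsilon\to0$, with $c=\min l_j$. Along a subsequence, $t^\epsilon\to t$ and the holonomies converge in $\QF$.

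The weights $t_j$ are finite, and are less than $\pi$ on curves. Hence $t^\epsilon_j<b_j$ for small $\epsilon$, and $L^\epsilon\leq l$. If $t=0$, the limit would be a Fuchsian point of $K_l$, which is empty. So $t\neq0$, and the limit core satisfies \eqref{realize}.

Finally, suppose that the $\nu_j$ are curves and that two cores with weights $t\neq t'$ realize $l$. By \eqref{realize},
$$(t-t')\cdot L(t)\geq(t-t')\cdot l\geq(t-t')\cdot L(t').$$
On the open segment from $t'$ to $t$, the curves with positive weight form a fixed filling subsystem. By (H4) for this subsystem, $(t-t')\cdot L$ is strictly decreasing along the segment. It is continuous on the closed segment by (H1). This is a contradiction. So $t=t'$, and the cores coincide by (H1).
\end{proof}

\section{Lengths of Anti-de Sitter convex cores}\label{sec:ads}

For weights $t$ with positive coordinates, let $h(t)$ be the solution of \eqref{fixed} for $(\lambda_t,\mu_t)$, and put $L(t)=\ell(h(t))$. Both are continuous in $t$.

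Suppose that $r_k\to0^+$ and $\theta^k\to\theta$, with $\theta^k\geq0$. By (T1), in any chart of $\T$,
\begin{equation}\label{infinitesimal}
\frac{E_{2r_k\mu_{\theta^k}}E_{2r_k\lambda_{\theta^k}}(h)-h}{2r_k}\longrightarrow X_{\lambda_\theta}(h)+X_{\mu_\theta}(h)
\end{equation}
locally uniformly in $h$. We need a uniform version of \cite[Lemma 3.6]{BS12}.

\begin{lemma}\label{small}
If $r_k\to0^+$ and $\theta^k\to\theta$, where $\theta$ has positive coordinates, then $h(r_k\theta^k)$ converges to the minimum of $\theta\cdot\ell$.
\end{lemma}
\begin{proof}
By (T1), (T3) and (T4), this minimum is a non-degenerate zero of the right-hand side of \eqref{infinitesimal}. Let $U$ be a small ball around it. For large $k$, the left-hand side has non-zero degree on $U$, so it vanishes at a point of $U$. By Theorem \ref{pss}, that point is $h(r_k\theta^k)$.
\end{proof}

\begin{prop}\label{ads}
A vector $l$ is realized by an AdS convex core if and only if $l\in\inte\D$.
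\end{prop}
\begin{proof}
If an AdS core realizes $l$, then by \eqref{adslength} the set $K_l$ contains the two distinct points $h_l$ and $h_r$. By Proposition \ref{hp}, $l\in\inte\D$.

Conversely, let $l\in\inte\D$. There are $h_0\in\T$ and $\eta>0$ with $\ell_{\nu_j}(h_0)\leq l_j-\eta$ for all $j$. For $0<\epsilon<1/(2n)$ let
$$\Delta_\epsilon=\Big\{\theta\in\R^n \;\Big|\; \theta_j\geq\epsilon,\ \sum_j\theta_j=1\Big\}.$$
For $\theta\in\Delta_\epsilon$ and $r>0$ put $e(\theta,r)=L(r\theta)-l$ and $\phi(\theta,r)=\theta\cdot e(\theta,r)$.

As $r\to0$, Lemma \ref{small} shows that $\phi$ tends to $\min(\theta\cdot\ell)-\theta\cdot l\leq-\eta$, uniformly on $\Delta_\epsilon$. On the other hand, \eqref{adslength} gives
$$\phi(\theta,r)\geq r\,\theta\cdot A\theta-\theta\cdot l,$$
which tends to $+\infty$ uniformly as $r\to\infty$. So there are $0<r_0<r_1$ with $\phi<0$ on $\Delta_\epsilon\times\{r_0\}$ and $\phi>0$ on $\Delta_\epsilon\times\{r_1\}$.

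Apply Lemma \ref{brouwer} to the map $(e,-\phi)$ on $\Delta_\epsilon\times[r_0,r_1]$, and let $(\theta^\epsilon,r^\epsilon)$ be the resulting point. The signs of $\phi$ exclude $r^\epsilon=r_0$ and $r^\epsilon=r_1$. Hence, at this point,
$$\theta^\epsilon\cdot e=0,\qquad \theta'\cdot e\leq0\quad\text{for all }\theta'\in\Delta_\epsilon.$$
Take for $\theta'$ the vertices of $\Delta_\epsilon$, and use $e_k\geq-l_k$. This gives $e_j\leq2\epsilon\sum_kl_k$ for every $j$. Thus $h^\epsilon=h(r^\epsilon\theta^\epsilon)$ satisfies
$$\ell_{\nu_j}(h^\epsilon)\leq l_j+2\epsilon\sum_kl_k,\qquad \theta^\epsilon\cdot\ell(h^\epsilon)=\theta^\epsilon\cdot l.$$
By (T4), the points $h^\epsilon$ stay in a compact set. The numbers $r^\epsilon$ are bounded by \eqref{adslength}, since no column of $A$ vanishes. Let $(h,\theta,r)$ be an accumulation point of $(h^\epsilon,\theta^\epsilon,r^\epsilon)$ as $\epsilon\to0$. Then $\ell(h)\leq l$ and $\theta\cdot\ell(h)=\theta\cdot l$.

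Suppose that $r=0$. By \eqref{infinitesimal}, $h$ is a critical point of $\theta\cdot\ell$, hence its minimum. Then $\theta\cdot l\leq\theta\cdot\ell(h_0)\leq\theta\cdot l-\eta$, which is absurd. So $r>0$. By continuity, $h$ solves \eqref{fixed} for the non-zero weights $t=r\theta$, and the corresponding core realizes $l$.
\end{proof}

\section{Failure of length rigidity in Anti-de Sitter geometry}\label{sec:many}

\subsection{Proof of Theorem \ref{estimate} (Lengths and intersection numbers)}
The inequality $i(\alpha,\mu)\leq L$ is contained in \eqref{adslength}. By \eqref{mess} and (T5), $L=\ell_\alpha(h_r)\leq\ell_\alpha(m_-)+i(\alpha,\mu)$. It therefore suffices to prove
\begin{equation}\label{collar}
\ell_\alpha(m_-)\leq L\sech(t/2).
\end{equation}

Lift the convex hull of the limit set to a convex cone $\mathcal{C}$ in $\R^4$, with quadratic form $-x_0^2+x_1^2+x_2^2-x_3^2$ and standard basis $e_0,\dots,e_3$. We use two standard properties of the lifted limit set \cite{Mes07,BB09}. Distinct limit points have negative scalar product. Also, if null vectors are normalized by $x_1^2+x_2^2=x_0^2+x_3^2=1$, then the limit set is a graph over the circle $x_1^2+x_2^2=1$.

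Choose coordinates in which a lift of $\alpha$ is $a(s)=(\cosh s,\sinh s,0,0)$ and the two adjacent faces lie in the planes $x_3=\pm\tanh(t/2)x_2$. The core is in the past of both planes, so we may assume that
\begin{equation}\label{wedge}
\mathcal{C}\subset\{x_3\leq-\tanh(t/2)\,|x_2|\}.
\end{equation}
The holonomy of $\alpha$ preserves both faces. It therefore fixes $e_2$ and $e_3$, and sends $a(s)$ to $a(s+L)$. Every vector of $\mathcal{C}$ which is not proportional to one of the limit points $(1,\pm1,0,0)$ has negative scalar product with both of them, and so satisfies $x_0>|x_1|$.

Consider the timelike segments
$$p(s,d)=\cos d\; a(s)-\sin d\; e_3,\qquad 0\leq d\leq\pi/2,$$
and define $d_0\in(0,\pi/2)$ by $\sin d_0=\tanh(t/2)$. Then $\cos d_0=\sech(t/2)$.

We claim that $p(s,d_0)\in\mathcal{C}$ for every $s$. A translation along $a$ preserves \eqref{wedge}, so we may assume that $s=0$. By the graph property, there are limit points
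$$\xi_\pm=(\cos\varphi_\pm,\,0,\,\pm1,\,-\sin\varphi_\pm).$$
By \eqref{wedge} and $x_0>0$, we can take $\varphi_\pm\in[d_0,\pi/2)$. The vector $\xi_++\xi_-\in\mathcal{C}$ is a positive multiple of $p\big(0,\frac12(\varphi_++\varphi_-)\big)$. Since also $p(0,0)\in\mathcal{C}$, the claim follows by convexity.

Let $d(s)$ be the largest $d$ with $p(s,d)\in\mathcal{C}$. Then $d_0\leq d(s)<\pi/2$, and $p(s,d(s))$ lies on the lower boundary component. The function $d$ is $L$-periodic. It is locally Lipschitz, because $p(s,d(s))$ describes the boundary of the convex section $\mathcal{C}\cap\{x_2=0\}$. We obtain a closed curve on the lower boundary of the core, homotopic to $\alpha$, of length
$$\int_0^L\sqrt{\cos^2d(s)-d'(s)^2}\;ds\leq L\cos d_0.$$
This proves \eqref{collar}. Reversing time exchanges the two boundary components. \qed

\subsection{From the linear problem to convex cores}
Suppose now that the system consists of curves. For positive weights, Theorem \ref{estimate} reads
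\begin{equation}\label{linear}
\big(1-\sech(t_j/2)\big)L_j(t)\leq(At)_j\leq L_j(t).
\end{equation}
Replacing $L(t)$ by $At$ in \eqref{realize} gives a linear complementarity problem. We show that its non-degenerate solutions persist.

\begin{prop}\label{persist}
Let $b\in\R^n_{>0}$, and let $u\geq0$ be a non-zero vector with support $S$. Assume that the submatrix $A_S=(A_{jk})_{j,k\in S}$ is invertible and that
$$(Au)_j=b_j\ \text{ for }j\in S,\qquad (Au)_j<b_j\ \text{ for }j\notin S.$$
Then for all large $R$, the vector $Rb$ is realized by an AdS convex core whose weights are at bounded distance from $Ru$, with a bound independent of $R$.
\end{prop}
\begin{proof}
We use the supremum norm. Choose $M\geq1$ such that
\begin{equation}\label{choice}
(Au)_j<\big(1-\sech(M/2)\big)b_j\qquad\text{for all }j\notin S.
\end{equation}
Put $C=1+nM\max A_{jk}$ and $N=C\|A_S^{-1}\|$. For large $R$ and $0<\epsilon<1$, consider the box of positive weights
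$$B=\{t \mid |t_j-Ru_j|\leq N\text{ for }j\in S,\quad \epsilon\leq t_j\leq M\text{ for }j\notin S\}.$$
Let $t\in B$ and $j\in S$. Then $(At)_j=O(R)$, while $\sech(t_j/2)$ is exponentially small in $R$. So \eqref{linear} gives $0\leq L_j(t)-(At)_j\leq1$ for large $R$, independently of $\epsilon$. Writing a subscript $S$ for the coordinates in $S$, we get
$$L_S(t)=A_St_S+w(t),\qquad\|w(t)\|\leq C.$$
Apply Lemma \ref{brouwer} on $B$ to the map $F$ given by
$$F_S(t)=Ru_S-A_S^{-1}w(t)-t_S,\qquad F_j(t)=L_j(t)-Rb_j\quad(j\notin S),$$
and let $t$ be the resulting point. By the choice of $N$, adding $F_S(t)$ to $t_S$ gives a point of $B$. Hence $F_S(t)=0$, that is, $L_S(t)=RA_Su_S=Rb_S$.

Let $j\notin S$. If $t_j=M$, then $L_j(t)\geq Rb_j$. But \eqref{linear} and \eqref{choice} give
$$L_j(t)\leq\frac{R(Au)_j+O(1)}{1-\sech(M/2)}<Rb_j$$
for large $R$, again independently of $\epsilon$. So $t_j<M$. Therefore $L_j(t)\leq Rb_j$, with equality if $t_j>\epsilon$.

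Now fix $R$ and let $\epsilon\to0$. The weights are bounded and $h(t)$ stays in the compact set $K_{Rb}$. An accumulation point gives a solution of \eqref{fixed} with non-zero weights at distance at most $\max(M,N)$ from $Ru$. The corresponding core realizes $Rb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
The complement of the chain is a disc, so the $\alpha_k$ and the $\beta_k$ form a filling system. It is minimal. Indeed, the union of a proper subfamily is a disjoint union of shorter chains. Its first homology has rank less than $2g$, so it cannot fill.

Write $x_k$ and $y_k$ for the coordinates of a vector $u$ on $\alpha_k$ and $\beta_k$, and put $y_0=x_{g+1}=0$. Then
$$(Au)_{\alpha_k}=y_{k-1}+y_k,\qquad (Au)_{\beta_k}=x_k+x_{k+1}.$$
Let $b_{\alpha_k}=k$ and $b_{\beta_k}=g+1-k$. For a non-empty subset $J\subset\{1,\dots,g\}$, define $u^J$ by $x_k=y_k=0$ for $k\notin J$, and
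$$y_k=k-y_{k-1},\qquad x_k=g+1-k-x_{k+1}\qquad\text{for }k\in J.$$
By induction, $0\leq y_k\leq k$ and $0\leq x_k\leq g+1-k$ for all $k$. It follows that $x_k,y_k\geq1$ for $k\in J$. For $k\notin J$ we get
$$(Au^J)_{\alpha_k}=y_{k-1}<b_{\alpha_k},\qquad (Au^J)_{\beta_k}=x_{k+1}<b_{\beta_k}.$$
So $u^J$ has support $S=\{\alpha_k,\beta_k\mid k\in J\}$, and $Au^J=b$ on $S$. The matrix $A_S$ has zero diagonal blocks and unitriangular off-diagonal blocks, so it is invertible.

By Proposition \ref{persist}, for large $R$ each $J$ gives an AdS core which realizes $Rb$, with weights $Ru^J+O(1)$. The $2^g-1$ vectors $u^J$ are distinct, so these cores are distinct. Since the system is minimal, all their weights are positive and their length vectors equal $Rb$.
\end{proof}

\section{Transition of lengths}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{transition}]
It suffices to consider subsequences along which the geometry is constant and $\theta^k=t^k/\sum_jt^k_j$ converges to some $\theta$, and to prove the assertions along a further subsequence. We have $L^k\leq l^k$ and $\theta^k\cdot L^k=\theta^k\cdot l^k$.

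Suppose that the cores are hyperbolic. Proposition \ref{compact} applies, because $L^k_j=l^k_j$ whenever $t^k_j>0$. A non-Fuchsian limit would realize $l\in\D$, contradicting Proposition \ref{hyp}. So $t^k\to0$, and the holonomies converge to a point of $K_l$, which is $h$. By Theorem \ref{volume}, $\theta^k\cdot l^k<\theta^k\cdot\ell(h')$ for every $h'\in\T$. In the limit,
$$\theta\cdot\ell(h)=\theta\cdot l\leq\theta\cdot\ell(h'),$$
so $h$ minimizes $\theta\cdot\ell$.

Suppose that the cores are AdS. Their left and right metrics lie in $K_{l^k}$, so both converge to $h$ by (T4). Hence $t^k\to0$ by (T2), and $\theta\cdot\ell(h)=\theta\cdot l$. By \eqref{infinitesimal}, $h$ is a critical point of $\theta\cdot\ell$.

In both cases there is a Half-pipe core with linear part $h$ and weights $\theta$, and it realizes $l$.
\end{proof}

\begin{remark}
For curves, the holonomy is a product of rotations applied to $m^k_+$. The computation of \cite[Section 4]{Dia23} then turns Theorem \ref{transition} into convergence of the holonomies, rescaled by the factor $\sum_jt^k_j$, to the Half-pipe holonomy along such a subsequence.
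\end{remark}

\begin{proof}[Proof of the main Theorem \ref{main}]
By Section \ref{sec:hp}, the set $\D$ is closed and convex. The set $K_l$ is empty for $l\notin\D$, is a point for $l\in\partial\D$, and has non-empty interior for $l\in\inte\D$. By Propositions \ref{hyp}, \ref{hp} and \ref{ads}, these are exactly the vectors realized by hyperbolic, Half-pipe and AdS convex cores respectively. Uniqueness for curves is part of Proposition \ref{hyp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimal}]
A core carried by the system realizes its own length vector. For a minimal system it realizes no other vector, because all its weights are positive. The first assertion thus follows from Theorem \ref{main}. For curves, $t\mapsto L(t)$ is a continuous bijection from $(0,\pi)^n$ onto $\R^n_{>0}\setminus\D$. It is a homeomorphism by invariance of domain.
\end{proof}

\end{document}
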